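\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{df}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\U}{\mathrm{U}}
\newcommand{\A}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\WP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\mv}{\underline}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Ul}{U_{\mathfrak l}}
\newcommand{\cp}{\mathfrak{C}}
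\newcommand{\sF}{\mathsf{F}}
\newcommand{\db}{\bar\partial}
\newcommand{\inner}[1]{\left<#1\right>}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\title[Dolbeault--Dirac operators on quantum orbifolds]{Dolbeault--Dirac operators on quantum weighted projective spaces and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{} \\
2020 \textit{Mathematics Subject Classification}. Primary: 58B34; Secondary: 58B32; 20G42; 19K56.\\
\textit{Key words and phrases.} Quantum orbifolds, weighted flag varieties, spectral triples, Riemann--Roch theorem, orbifold K-theory.}

\begin{document}

\begin{abstract}
We construct the $q$-analogue of the Dolbeault--Dirac operator on quantum weighted projective spaces, in any dimension and for arbitrary weights, answering a question of D'Andrea and Landi. The construction covers all weighted flag varieties of cominuscule type. The operator gives a twisted spectral triple with exponentially growing spectrum. Its phase gives an ordinary regular spectral triple, isospectral to the Dolbeault--Dirac operator of the classical orbifold. We prove a Riemann--Roch theorem and deduce that these operators, with coefficients in vector bundles, generate the K-homology. The K-theory of the quantum space is a direct summand of the orbifold K-theory of the classical one, and is all of it exactly when the first weight is $1$.
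\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parskip}{4pt}

\section{Introduction}

The subject of this paper is the Dolbeault--Dirac operator of a quantum orbifold. Given positive integers $\mv\ell=(\ell_0,\ldots,\ell_n)$, let $\U(1)$ act on the generators of the quantum sphere $S^{2n+1}_q$ by
$$
z_i\mapsto t^{\ell_i}z_i \;,\qquad i=0,\ldots,n \;.
$$
The invariants form the coordinate algebra of the quantum weighted projective space $\WP_q(\mv\ell)$ of \cite{BF12}. For a class of weights, D'Andrea and Landi \cite{DL15} built spectral triples on this algebra out of its irreducible representations. Those triples have no counterpart at $q=1$. At the end of their \S6 they raise the problem of finding a $q$-analogue of the Dolbeault--Dirac operator, like the one known for $\CP^n_q$ \cite{DDL08,DD10}, and point to an obstacle: the quantum group no longer acts on the space. They also observe that the K-theory grows under deformation. Related results are the spectral triples of \cite{Ha14} for $n=1$, obtained from the Dirac operator of $\mathrm{SU}_q(2)$, and the K-groups computed in \cite{BS18} under a coprimality assumption.

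We solve the problem for all weights, and in a wider setting. The sphere is replaced by the circle bundle $\Sigma_q$ over any irreducible quantum flag manifold. Its weighted quotients $X_q$ deform the weighted flag varieties $X$ of Grojnowski and Corti--Reid \cite{CR02} of cominuscule type. These include weighted Grassmannians, quadrics, Lagrangian and spinor varieties, and two exceptional families. Flag varieties of other types are not treated here.

The quantum group still acts on $\Sigma_q$, and there it provides a tangential Cauchy--Riemann complex (\S\ref{sec:quantum} and \S\ref{sec:dolb}). This complex is not elliptic, and its commutators with the algebra are bounded only after a twist, as was seen for spheres in \cite{KS12,Ka24}. However, positivity of the weights confines the forms on $X_q$ to a cone of representations (\S\ref{sec:class}). In \S\ref{sec:growth} we determine the size of the spectrum on that cone. The estimate is strong enough to make the twist negligible for the phase of the operator, which gives Fredholm modules in \S\ref{sec:fred}.

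In \S\ref{sec:triples} we obtain a twisted spectral triple whose operator, for $q=1$, is the Dolbeault--Dirac operator of the orbifold $X$. We also obtain an ordinary regular spectral triple with the same phase and exactly the classical spectrum, and spectral triples of every metric dimension in the same class.

In \S\ref{sec:K} we prove a Riemann--Roch theorem and show that our classes generate the K-homology of $C(X_q)$. We also explain the growth of K-theory: the group $K_0(C(X_q))$ is an explicit part of the \emph{orbifold} K-theory of $X$. Examples, among them the pairing with the projections of \cite{DL15}, are in \S\ref{sec:ex}.

For equal weights there is no twist, and one recovers the operator on irreducible quantum flag manifolds of \cite{Kr04,KTS15}, whose spectrum was studied in particular cases in \cite{DD10,Ma19}. Our results apply to it too, but our concern is with unequal weights. For these the algebra mixes line bundles of all degrees, and estimates for one bundle at a time do not suffice.

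\smallskip\noindent\textit{General notations.}
We take $0<q<1$. The letters $c,C$ denote positive constants which may change from line to line. They may depend on $q$ and on the other fixed data, but never on the labels $\lambda,k$. We write $a\asymp b$ for $cb\le a\le Cb$. Sums in Sweedler's notation are understood.

\section{Weighted flag varieties}\label{sec:class}

Let $G$ be a compact, simple, simply connected Lie group, with weight lattice $\mc P$, root lattice $\mc Q$, simple roots $\alpha_i$, Weyl group $\W$ and Weyl vector $\rho$. The highest root $\theta$ is normalized by $(\theta,\theta)=2$. We fix a \emph{cominuscule} simple root $\alpha_s$, that is one with coefficient $1$ in $\theta$, and call $\varpi$ its fundamental weight. The root $\alpha_s$ is long, and $(\beta,\varpi)$ is the coefficient of $\alpha_s$ in $\beta\in\mc Q$.

Let $L$ be the Levi subgroup with simple roots $\{\alpha_i\}_{i\ne s}$, and $\W^s$ the set of shortest representatives for the cosets of its Weyl group. The root vectors with $(\beta,\varpi)=1$ span an abelian Lie algebra $\uu$ of dimension $n=\dim_\C G/L$. For dominant $\lambda$, we denote by $V_\lambda$ the irreducible module and put
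$$
|\lambda|:=(\lambda,\theta)\asymp\|\lambda\| \;.
$$
If $W$ is an $L$-module, $W_k$ is its tensor product with the character $k\varpi$. The orbit $\Sigma=G/[L,L]$ of a highest weight unit vector in $V_\varpi$ is a circle bundle over $G/L$.

\begin{df}
A \emph{weight datum} is a vector $\mu$ in the real span of the roots together with a number $\kappa$, such that the numbers $\ell(\nu):=(\mu,\nu)+\kappa$, for $\nu$ a weight of $V_\varpi$, are positive integers with no common divisor. Letting $t\in\U(1)$ act by $t^{\ell(\nu)}$ on the weight space $\nu$, the \emph{weighted flag variety} is the orbifold $X:=\Sigma/\U(1)$.
\end{df}

Note that $(\mu,\mc Q)\subset\Z$. We write $\ell_w:=\ell(w\varpi)$ and call $\ell_e=\ell(\varpi)$ the \emph{first weight}. For $G=\mathrm{SU}(n+1)$ and $s=1$ we get $\Sigma=S^{2n+1}$ and $X=\WP(\mv\ell)$, with $\mv\ell$ any coprime weight vector and $\ell_e=\ell_0$. A common factor of the weights would change neither the quotient space nor the algebras defined below.

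\begin{df}
A \emph{coefficient} is a pair $\E=(W,d)$, where $W$ is an irreducible $L$-module with highest weight $\nu_W$ and $d\in(\mu,\nu_W)+\Z$.
\end{df}

With $\A(G)=\bigoplus_\lambda\overline{V_\lambda}\otimes V_\lambda$ acted upon by right translations, consider
\begin{equation}\label{eq:forms}
\bigoplus_{k\in\Z}\Hom_L\big(\Lambda^p\uu\otimes W_k,\A(G)\big)
=\bigoplus_{\lambda,k}\overline{V_\lambda}\otimes\Hom_L(\Lambda^p\uu\otimes W_k,V_\lambda) \;.
\end{equation}
We call $k$ the \emph{charge}, and the summand $(\lambda,k)$, taken for all $p$ together, a \emph{block}. An element whose first factor is the conjugate of a vector of weight $\nu$ has \emph{left weight} $\nu$. Its \emph{degree} is the integer
\begin{equation}\label{eq:deg}
(\mu,\nu)+\kappa k-d \;.
\end{equation}

With the Chevalley--Eilenberg differential $\db$ of $\uu$, \eqref{eq:forms} is the tangential Cauchy--Riemann complex of $\Sigma$ with values in $G\times_{[L,L]}W^*$. The circle action is transversal to the contact distribution, since at $z=\sum z_\nu\in\Sigma$ the contact form takes the value $\sum\ell(\nu)\|z_\nu\|^2>0$ on its generator. Hence the part of degree $0$ is the Dolbeault complex of $X$ with values in a holomorphic orbibundle, again denoted $\E$. For trivial $W$ this is $\A(d)$. The $L^2$ product of $G$ comes from Hermitian metrics on $X$ and on $\E$, the latter absorbing the length of the orbits. So $\db+\db^\dagger$ in degree $0$ is a Dolbeault--Dirac operator of $X$. By Weyl's law on orbifolds (see \cite{Fa01}), it has $\asymp R^{2n}$ eigenvalues in $[-R,R]$ for large $R$.

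\begin{thm}[Kostant \cite{Ko61}]\label{thm:kostant}
On the block $(\lambda,k)$ the operator $(\db+\db^\dagger)^2$ is the scalar
$$
\Box(\lambda,k):=\tfrac12\big(\|\lambda+\rho\|^2-\|\nu_W+k\varpi+\rho\|^2\big) \;.
$$
If $\Box(\lambda,k)=0$, then $\bigoplus_p\Hom_L(\Lambda^p\uu\otimes W_k,V_\lambda)$ has dimension at most one.
\end{thm}

The next lemma expresses transversality in terms of representations.

\begin{lemma}\label{lem:cone}
Fix $\E$ and $j\in\Z$. There is $\eta>0$ such that all blocks with a non-zero part of degree $j$ satisfy
$$
|\lambda|-|k|\ge\eta|\lambda|-C \;,\qquad c|\lambda|^2-C\le\Box(\lambda,k)\le C|\lambda|^2+C \;.
$$
\end{lemma}

\begin{proof}
We use only two facts: $V_\lambda$ has a weight at bounded distance from $k\varpi$, and it has a weight $\nu$ with $|(\mu,\nu)+\kappa k|\le C$. Both are preserved by passing to $V_\lambda^*$ and $-k$, which does not change $|\lambda|$ or $\|\lambda\|$. So let $k\ge0$. The first fact gives
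\begin{equation}\label{eq:dom}
(\lambda-k\varpi,\varpi)\ge-C \;.
\end{equation}
The roots $\alpha_i$ ($i\ne s$) and $-\theta$ form a simple system: it is the image of the original one under the product of the longest elements for $L$ and $G$. For this system both $-\varpi$ and $\beta:=\lambda-|\lambda|\varpi$ are dominant, because $(\varpi,\theta)=1$. Non-zero dominant vectors of an irreducible root system have positive inner product. By compactness $c\|\beta\|\le(\beta,-\varpi)$, and then \eqref{eq:dom} gives
$$
\|\beta\|\le C(|\lambda|-k)+C \;.
$$
In particular $k\le|\lambda|+C$. As $\nu$ is a convex combination of the vectors $w\lambda=|\lambda|w\varpi+w\beta$,
$$
C\ge(\mu,\nu)+\kappa k\ge|\lambda|\min\nolimits_w\ell_w-C(|\lambda|-k)-C \;.
$$
Since the weights are positive, this proves the first claim. Next, $2\Box=\|\lambda\|^2-k^2\|\varpi\|^2+O(|\lambda|+1)$, and by \eqref{eq:dom}
$$
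\|\lambda\|^2-k^2\|\varpi\|^2=\|\lambda-k\varpi\|^2+2k(\lambda-k\varpi,\varpi)\ge\tfrac12(|\lambda|-k)^2-Ck \;.
$$
The second claim follows.
\end{proof}

We close with the K-theory of the orbifold. Let $\Gamma\subset\mathbb Q$ be the group generated by $1$, $\kappa$ and $(\mu,\mc P)$. The substitution $e^\nu\mapsto t^{(\mu,\nu)}$ makes $\Z[t^\Gamma]$ an algebra over the representation ring $R(G)$. In $\widetilde M:=\Z[t^\Gamma]\otimes_{R(G)}R(L)$ we identify a coefficient $(W,d)$ with $t^{-d}[W]$. The coefficients span a subring $M$. It is the neutral component of a grading by $\Gamma/\Z$, so that $\widetilde M=\Z[t^\Gamma]\otimes_{\Z[t^{\pm1}]}M$. With $x:=t^\kappa[\C_1]\in M$, put
$$
K_{\mathrm{orb}}(X):=M/(1-x)M \;.
$$
This is the Gysin presentation of $K^0_{\U(1)}(\Sigma)$. Holomorphic induction
$$
\ind[W]:=\sum\nolimits_{\lambda,p}(-1)^p\dim\Hom_L(\Lambda^p\uu\otimes W,V_\lambda)\,[V_\lambda]
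$$
is $R(G)$-linear and gives a map $\ind:M\to\Z[t^{\pm1}]$. For $a\in M$, let $\chi(a)$ be the constant term of $\sum_{k\in\Z}\ind(x^ka)$. By \eqref{eq:forms} and \eqref{eq:deg}, $\chi(\E)$ is the holomorphic Euler characteristic of $\E$ over $X$, the number computed by Kawasaki's formula \cite{Kaw79}.

\begin{lemma}\label{lem:euler}
The group $K_{\mathrm{orb}}(X)$ is free of rank $r:=\sum_{w\in\W^s}\ell_w$, and the form $\chi(ab)$ on it is unimodular.
\end{lemma}

\begin{proof}
The ring $R(L)$ is free of rank $|\W^s|$ over $R(G)$ \cite{St75}. For $T$ a maximal torus, $R(T)\otimes_{R(G)}R(L)=K_T(G/L)$ \cite{Mc79}, and there the form $\ind(ab)$ is perfect \cite[Prop.~2.1]{GK08}. Multiplication by $[\C_1]$ has eigenvalues $e^{w\varpi}$, $w\in\W^s$. We specialize, and descend along the free extension $\Z[t^{\pm1}]\subset\Z[t^\Gamma]$. Thus $M$ is finitely generated projective over $\Z[t^{\pm1}]$, the form $\ind(ab)$ is perfect on $M$, and $x$ has eigenvalues $t^{\ell_w}$. As $\det(1-x)=\prod_w(1-t^{\ell_w})$, the group $K_{\mathrm{orb}}(X)$ is finitely generated of rank $r$.

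Let $\Z[[t^{\pm1}]]$ be the module of two-sided formal series. The perfect form identifies $\Hom_\Z(M,\Z)$ with $M\otimes\Z[[t^{\pm1}]]$, and $\Hom_\Z(K_{\mathrm{orb}}(X),\Z)$ with the kernel of $1-x$ there. Tensor with $M$ the exact sequence
$$
0\to\Z[t^{\pm1}]\to\Z((t))\oplus\Z((t^{-1}))\to\Z[[t^{\pm1}]]\to0 \;.
$$
Since $\prod_w(x-t^{\ell_w})=0$ with all $\ell_w>0$, the map $1-x$ is invertible on the two middle summands, with inverses $\sum_{k\ge0}x^k$ and $-\sum_{k<0}x^k$. By the snake lemma, $a\mapsto\sum_{k\in\Z}x^ka$ is an isomorphism from $K_{\mathrm{orb}}(X)$ onto the above kernel. This is the map induced by $\chi(ab)$.
\end{proof}

\section{Quantum weighted flag varieties}\label{sec:quantum}

Let $U$ be the quantized enveloping algebra of $G$ with parameter $q^{-1}$, in the conventions of \cite{Ja96,KTS15}. It has generators $E_i,F_i,K_\gamma$ ($\gamma\in\mc P$), and $K_\gamma$ acts on vectors of weight $\nu$ by $q^{-(\gamma,\nu)}$. With $K_i:=K_{\alpha_i}$,
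$$
\Delta E_i=E_i\otimes1+K_i\otimes E_i \;,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i \;,\qquad E_i^*=K_iF_i \;.
$$
We write $S$ for the antipode and $\ad(x)y=x_{(1)}yS(x_{(2)})$. The $E_i$ and the $F_i$ generate subalgebras $U^+$ and $U^-$. The $K_\gamma$ and the $E_i,F_i$ with $i\ne s$ generate a Hopf $*$-subalgebra $\Ul$. Finite-dimensional modules are of type $1$ and carry invariant inner products. They have the classical characters and multiplicities, and we keep the classical symbols for them. The module $W_k$ is $W$ with all weights shifted by $k\varpi$.

The Hopf $*$-algebra $\A(G_q)$ is spanned by the matrix coefficients $y\mapsto\inner{f,yf'}$, and $U$ acts on the vector $f'$. We denote this action by $\triangleright$. For the Haar product $h(a^*b)$, the decomposition $\A(G_q)=\bigoplus\overline{V_\lambda}\otimes V_\lambda$ is orthogonal. On each summand the product is the tensor product of the invariant one on $V_\lambda$ with one on $\overline{V_\lambda}$ having orthogonal weight spaces.

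\begin{df}
Let $A_k$ be the space of $a\in\A(G_q)$ on which $\Ul$ acts by the character $\chi_k$ of weight $k\varpi$, and let $\A(\Sigma_q):=\bigoplus_kA_k$. An element of $A_k$ with left weight $\nu$ has \emph{charge} $k$ and \emph{degree} $(\mu,\nu)+\kappa k$. The elements of degree $0$ form the $*$-algebra $\A(X_q)$ of the \emph{quantum weighted flag variety}.
\end{df}

We denote by $C(\Sigma_q)$ and $C(X_q)$ the closures in $C(G_q)$. The degree comes from left and right translations by the maximal torus. It thus defines a circle action on $C(\Sigma_q)$, with fixed point algebra $C(X_q)$.

For $G=\mathrm{SU}(n+1)$ and $s=1$, suitable multiples of the coefficients $\inner{f_i,\,\cdot\,f_0}$ of the vector representation, with $f_0$ of highest weight, are the generators $z_i$ of $\A(S_q^{2n+1})$ \cite{VS91}. They have charge $1$ and degree $\ell_i$, so $X_q=\WP_q(\mv\ell)$.

\section{The Dolbeault complex}\label{sec:dolb}

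From now on $\uu:=\ad(\Ul)E_s\subset U^+$. Let $\mc S$ be the algebra generated by $\uu$. With $\mathfrak r\subset\uu\otimes\uu$ the kernel of multiplication, put $\Lambda^0:=\C$, $\Lambda^1:=\uu$ and
$$
\Lambda^p:=\bigcap\nolimits_{i=0}^{p-2}\uu^{\otimes i}\otimes\mathfrak r\otimes\uu^{\otimes(p-2-i)} \;,\qquad \Lambda:=\bigoplus\nolimits_p\Lambda^p \;.
$$
We need the following known facts, for which see \cite{Zw09}, \cite[\S3]{KTS15} and \cite[\S2]{Ta26}.

\begin{prop}\label{prop:koszul}
The $\Ul$-modules $\uu$ and $\Lambda^p$ have the characters of the classical $\uu$ and $\Lambda^p\uu$. The algebra $\mc S$ is Koszul: the maps $b\otimes y_1\otimes y'\mapsto by_1\otimes y'$ make $\mc S\otimes\Lambda^\bullet$ a free resolution of $\C$. If $\Ul^+$ is generated by the $E_i$ with $i\ne s$, multiplication gives bijections $\Ul^+\otimes\mc S\to U^+\leftarrow\mc S\otimes\Ul^+$.
\end{prop}

For a $U$-module $V$ and a linear map $\varphi:\Lambda^p\otimes W_k\to V$, define $\db\varphi$ as the restriction to $\Lambda^{p+1}\otimes W_k$ of
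\begin{equation}\label{eq:dbar}
y\otimes m\mapsto y\,\varphi(m) \;,\qquad y\in\uu,\quad m\in\Lambda^p\otimes W_k \;.
\end{equation}
Then $\db^2=0$. The action $\uu\otimes V\to V$ is $\Ul$-linear. Hence $\db$ commutes with the action
\begin{equation}\label{eq:homact}
(x\varphi)(m)=x_{(2)}\,\varphi\big(S^{-1}(x_{(1)})m\big)
\end{equation}
of $\Ul$, whose invariants are the $\Ul$-linear maps. We put
$$
\mc C^p(\lambda,k):=\Hom_{\Ul}(\Lambda^p\otimes W_k,V_\lambda) \;.
$$
We normalize the product on $\uu$ by $\|E_s\|=1$, give $\Lambda^p$ the product of $\uu^{\otimes p}$ divided by $p!$, and use Hilbert--Schmidt norms for maps.

\begin{df}\label{df:D}
Let $\HH(\E)$ be the Hilbert space completion of
$$
\bigoplus\nolimits_k\Hom_{\Ul}\big(\Lambda\otimes W_k,\A(G_q)\big)=\bigoplus\nolimits_{\lambda,k}\overline{V_\lambda}\otimes\mc C^\bullet(\lambda,k) \;,
$$
with the $\Z_2$-grading given by the parity of $p$. Let $\HH_j(\E)$ be its part of degree $j$, in the sense of \eqref{eq:deg}. Put $D:=\db+\db^\dagger$. The \emph{Dolbeault--Dirac operator of $X_q$ with coefficients in $\E$} is the restriction of $D$ to $\HH_0(\E)$.
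\end{df}

The operator $D$ acts on the second factor of each block, so it preserves degrees and is essentially selfadjoint. For $q=1$ the definition gives the operator of \S\ref{sec:class}. For a fixed charge, the complex is the Dolbeault complex of a homogeneous bundle over the quantum flag manifold \cite{HK06,KTS15,Ta26}.

Left multiplication is a bounded $*$-representation of $\A(\Sigma_q)$ on $\HH(\E)$, under which charges and degrees add up. In particular $\A(X_q)$ acts on $\HH_0(\E)$. Let $\sigma$ be the automorphism given by $\sigma(a):=q^{-j}a$ for $a\in A_j$.

\begin{lemma}\label{lem:twist}
For all $a\in\A(\Sigma_q)$, the operator $Da-\sigma(a)D$ is bounded on $\HH(\E)$.
\end{lemma}

\begin{proof}
For $y=\ad(x)E_s$ with $x\in\Ul$, we have $\Delta y=y\otimes1+x_{(1)}K_sS(x_{(3)})\otimes\ad(x_{(2)})E_s$. The algebra map $x\mapsto\chi_j(x_{(1)})\,x_{(2)}\,\chi_j(Sx_{(3)})$ fixes the generators of $\Ul$, and $\chi_j(K_s)=q^{-j}$. Thus, for $a\in A_j$ and $b\in\A(G_q)$,
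$$
y\triangleright(ab)=(y\triangleright a)\,b+q^{-j}a\,(y\triangleright b) \;.
$$
So $\db a-q^{-j}a\db$ is left multiplication by a fixed matrix over $\A(G_q)$, and is bounded. Apply this to $a^*\in A_{-j}$ and take adjoints to get the same statement for $\db^\dagger$.
\end{proof}

The cohomology is the classical one (cf.~\cite{Ta26}). We recall the argument, due to Casselman and Osborne \cite{CO75} for $q=1$, since a variant of it is the key to the next section.

\begin{prop}\label{prop:coh}
On a block, $D$ is invertible if $\Box(\lambda,k)\ne0$ and zero otherwise.
\end{prop}

\begin{proof}
The spaces $\mc C^p(\lambda,k)$ have their classical dimensions. If $\Box=0$, the odd operator $D$ vanishes by Theorem~\ref{thm:kostant}.

The algebra $U$ is free as a right module over the parabolic subalgebra $\mc S\Ul$. By Proposition~\ref{prop:koszul}, $U\otimes_{\Ul}(\Lambda^\bullet\otimes W_k)$ is then a resolution of the parabolic Verma module of highest weight $\nu_W+k\varpi$. Its terms are projective in the category of $U$-modules which are sums of finite-dimensional $\Ul$-modules. Applying $\Hom_U(\,\cdot\,,V_\lambda)$ gives $\mc C^\bullet(\lambda,k)$. So the centre of $U$ acts on the cohomology through the central characters of both $\lambda$ and $\nu_W+k\varpi$. If $\Box\ne0$, these differ by the Harish-Chandra theorem \cite[Ch.~6]{Ja96}. The complex is then exact, and $D$ is invertible.
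\end{proof}

\section{Growth of the spectrum}\label{sec:growth}

This section is devoted to the following estimate. It is essential that the constants do not depend on the charge.

\begin{thm}\label{thm:growth}
Fix $W$ and let $N(\lambda,k):=q^{-(|\lambda|+k)/2}$. There is $R>0$ such that
$$
\|D\varphi\|\asymp N(\lambda,k)\,\|\varphi\|
$$
for all $\varphi\in\mc C^\bullet(\lambda,k)$, whenever $|\lambda|-|k|\ge R$.
\end{thm}

We shall rescale the generators and pass to a limit in which $E_s$ and $F_s$ commute. In the limit the complex is exact, which rules out small eigenvalues.

Let $\Phi\subset\mc P$ be finite. A vector $\xi\in V_\lambda$ has \emph{type} $(k,\Phi)$ if all weights of $\Ul\xi$ lie in $k\varpi+\Phi$. The values of any $\varphi\in\mc C^\bullet(\lambda,k)$ have such a type, with $\Phi$ the set of weights of $\Lambda\otimes W$.

\begin{lemma}\label{lem:type}
For each $\Phi$ there is a finite set $\Phi'$, independent of $\lambda$ and $k$, such that $E_i,F_i,K_i^{\pm1}$ send vectors of type $(k,\Phi)$ to vectors of type $(k,\Phi')$. On vectors of type $(k,\Phi)$, those with $i\ne s$ have norm at most $C$, while
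$$
\|E_s\|\le Cq^{-(|\lambda|+k)/2} \;,\qquad \|F_s\|\le Cq^{-(|\lambda|-k)/2} \;,\qquad \|K_s^{\pm1}\|\le Cq^{\mp k} \;.
$$
\end{lemma}

\begin{proof}
The elements $E_s$ and $E_s^*=K_sF_s$ lie in finite-dimensional $\ad(\Ul)$-modules, which gives the first claim. Up to a shift by $k\varpi$, only finitely many irreducible $\Ul$-modules have their weights in $k\varpi+\Phi$. This gives the bounds for $i\ne s$ and for $K_s^{\pm1}$.

Now decompose $V_\lambda$ under $E_s,F_s,K_s$. As $\alpha_s$ is conjugate to $\theta$, all spins $j$ satisfy $2j\le|\lambda|$. Our vectors have $\mathfrak{sl}_2$-weights $2m=k+O(1)$. With $[j]_q:=(q^j-q^{-j})/(q-q^{-1})$, on spin $j$ and weight $2m$ we have
$$
E_s^*E_s=q^{-2m}[j-m]_q[j+m+1]_q \;,\qquad F_s^*F_s=q^{2m-2}[j+m]_q[j-m+1]_q \;.
$$
Both products of $q$-numbers are at most $Cq^{-2j}$.
\end{proof}

Let $\tau$ be a central variable, and $\mc R\subset U[\tau]$ the algebra generated by
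$$
E_i\ \ (\text{all }i) \;,\qquad F_i,\ K_i^{\pm1}\ \ (i\ne s) \;,\qquad \tau,\ \ \tau F_s,\ \ \tau K_s^{\pm1} \;.
$$
The three elements $\tau$, $\tau K_s^{\pm1}$ commute with the generators up to scalar factors. Let $\B$ be the quotient of $\mc R$ by the ideal they generate. Contractions of this kind appear in \cite{DC13}.

We also use the central element $\mathsf C\in U$ attached to the adjoint module, that is the partial quantum trace of the double braiding with it \cite[Ch.~6]{Ja96}. It satisfies
\begin{equation}\label{eq:cas}
\mathsf C\in\sum_{\nu\ge\nu'}U^-_{\nu'-\nu}\,K_{-\nu-\nu'}\,U^+_{\nu-\nu'} \;,\qquad
\mathsf C|_{V_\lambda}=\sum_\nu q^{2(\lambda+\rho,\nu)} \;.
\end{equation}
Here $\nu,\nu'$ run over the weights of the adjoint module, with multiplicities, and subscripts on $U^\pm$ denote weight spaces.

\begin{lemma}\label{lem:exact}
The element $\tau^2\mathsf C$ belongs to $\mc R$. If its image $\mathsf c\in\B$ acts invertibly on a $\B$-module $\mc V$, then the complex $\Hom_\C(\Lambda^\bullet,\mc V)$ with the differential \eqref{eq:dbar} is exact.
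\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:rees}
\mc R=\bigoplus\tau^j\,U^-_{-\beta}\,K_\gamma\,U^+ \;,\qquad\text{over }\ \beta\ge0,\ \ \gamma\in\mc Q,\ \ j\ge(\beta,\varpi)+|(\gamma,\varpi)| \;.
\end{equation}
The sum is direct by the triangular decomposition, and it is contained in $\mc R$. It is stable under left multiplication by the generators. Indeed, commuting $E_s$ past a factor $F_s$ produces a term in which $(\beta,\varpi)$ drops by $1$ and $|(\gamma,\varpi)|$ grows by at most $1$; the other cases are clear. This proves \eqref{eq:rees}.

The ideal defining $\B$ is the sum of the terms with $j>(\beta,\varpi)$. Hence
$$
\B\simeq U^-\otimes\C[K_i^{\pm1}:i\ne s]\otimes U^+
$$
as a right $U^+$-module. By Proposition~\ref{prop:koszul}, $\B$ is a free right $\mc S$-module.

In \eqref{eq:cas} the numbers $(\nu,\varpi)$ and $(\nu',\varpi)$ lie in $\{0,\pm1\}$, so
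$$
(\nu-\nu',\varpi)+|(\nu+\nu',\varpi)|\le2 \;.
$$
Thus $\tau^2\mathsf C\in\mc R$, and only the terms with $(\nu-\nu',\varpi)=2$ survive in $\B$. For these $U^+_{\nu-\nu'}\subset U^+\uu$. So $\mathsf c$ is central and lies in $\B\uu$, and therefore it annihilates the module $\B/\B\uu$.

By freeness over $\mc S$, the complex $\B\otimes\Lambda^\bullet$ is a free resolution of $\B/\B\uu$. Multiplication by $\mathsf c$ on it lifts the zero map, and hence is null-homotopic. Then $\mathsf c$ acts by zero on the cohomology of $\Hom_\B(\B\otimes\Lambda^\bullet,\mc V)=\Hom_\C(\Lambda^\bullet,\mc V)$. It also acts invertibly, so the cohomology vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Elements of $\uu$ are polynomials in the $E_i$ which are linear in $E_s$. So Lemma~\ref{lem:type} gives $\|\db\|\le CN$ on every block, and the upper bound follows.

Suppose the lower bound fails for every $R$. The operator $D^2=\db\db^\dagger+\db^\dagger\db$ preserves $p$. So there are a fixed $p$, labels with $|\lambda_m|-|k_m|\to\infty$, and unit vectors $\varphi_m\in\mc C^p(\lambda_m,k_m)$ such that, with $N_m:=N(\lambda_m,k_m)$,
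\begin{equation}\label{eq:small}
N_m^{-1}\|\db\varphi_m\|\to0 \;,\qquad N_m^{-1}\|\db^\dagger\varphi_m\|\to0 \;.
\end{equation}
Make $V_{\lambda_m}$ an $\mc R$-module by setting $\tau=q^{|\lambda_m|}$ and composing with the automorphism $E_s\mapsto N_m^{-1}E_s$, $F_s\mapsto N_mF_s$ of $U$, which fixes the other generators and $\mathsf C$.

Consider the bounded sequences $\xi_m\in V_{\lambda_m}$ for which there is a single $\Phi$ such that $\xi_m$ has type $(k_m,\Phi)$ for all $m$. Let $\mc V$ be the space of these sequences modulo those tending to zero. By Lemma~\ref{lem:type}, $\mc R$ acts on $\mc V$; for $\tau F_s$ note that $q^{|\lambda_m|}N_m=q^{(|\lambda_m|-k_m)/2}$. The elements $\tau$ and $\tau K_s^{\pm1}$ act by zero, since $|\lambda_m|-|k_m|\to\infty$. So $\mc V$ is a $\B$-module. On it $\mathsf c$ acts by the sequence of scalars
$$
q^{2|\lambda_m|}\sum\nolimits_\nu q^{2(\lambda_m+\rho,\nu)} \;.
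$$
Every summand is positive and at most $q^{-2(\rho,\theta)}$, with equality for $\nu=-\theta$. Hence $\mathsf c$ is invertible on $\mc V$.

The differential of $\Hom_\C(\Lambda^\bullet\otimes W,\mc V)$ is induced by $N_m^{-1}\db$. By \eqref{eq:small}, $(\varphi_m)$ is a cocycle, and by Lemma~\ref{lem:exact} it is a coboundary. So there is a bounded sequence of linear maps $\psi_m:\Lambda^{p-1}\otimes W_{k_m}\to V_{\lambda_m}$ (zero if $p=0$), with values of type $(k_m,\Phi)$ for a fixed $\Phi$, such that
$$
\|\varphi_m-N_m^{-1}\db\psi_m\|\to0 \;.
$$

Let $\Pi$ be the projection onto the invariants of \eqref{eq:homact} along the other isotypic components. It commutes with $\db$ and fixes $\varphi_m$. On maps with values of type $(k,\Phi)$, its norm is bounded independently of $\lambda$ and $k$. Indeed, there $\Pi$ is an orthogonal sum of copies of its restrictions to $\Hom_\C(\Lambda\otimes W_k,Y_k)\simeq\Hom_\C(\Lambda\otimes W,Y)$, for $Y$ in a finite list of irreducible modules. We may thus replace $\psi_m$ by $\Pi\psi_m\in\mc C^{p-1}(\lambda_m,k_m)$. Then
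$$
1=\inner{\varphi_m,\varphi_m}=N_m^{-1}\inner{\db^\dagger\varphi_m,\psi_m}+o(1)\to0
$$
by \eqref{eq:small}, a contradiction.
\end{proof}

\section{Fredholm modules}\label{sec:fred}

By Lemma~\ref{lem:cone}, Theorem~\ref{thm:growth} applies to all but finitely many of the blocks which meet a given $\HH_j(\E)$. In particular $D$ has a finite-dimensional kernel there. Let $\sF:=\sgn D$, with $\sgn0=0$, and let $\widetilde D$ be the operator equal to $q^kD$ on the block $(\lambda,k)$.

An element of $\A(\Sigma_q)$ sends the block $(\lambda,k)$ into blocks $(\lambda',k')$ with $(\lambda'-\lambda,k'-k)$ in a fixed finite set. We call operators with this property \emph{local}. A local operator is bounded as soon as its components between blocks are uniformly bounded.

\begin{lemma}\label{lem:comm}
Let $g$ be an odd real function, smooth away from $0$, with $|x^ig^{(i)}(x)|\le Cx^\epsilon$ for $x\ge1$ and $i=0,1,2$, where $\epsilon\ge0$. For $a\in\A(\Sigma_q)$, the components of $[g(\widetilde D),a]$ on the part of $\HH_j(\E)$ in the block $(\lambda,k)$ have norm at most $Cq^{(\eta/2-\epsilon)|\lambda|}$, with $\eta$ as in Lemma~\ref{lem:cone}.
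\end{lemma}

\begin{proof}
We may assume that $a$ is homogeneous, of charge $i$, and that $|\lambda|$ is large. Let $\widetilde N:=q^kN(\lambda,k)=q^{-(|\lambda|-k)/2}$. By Lemma~\ref{lem:cone}, both $N$ and $\widetilde N$ lie between $cq^{-\eta|\lambda|/2}$ and $Cq^{-|\lambda|}$.

Let $a'$ be the component of $a$ from $(\lambda,k)$ to $(\lambda',k+i)$. Call $Y$ and $Y'$ the restrictions of $\widetilde D/\widetilde N$ to these two blocks. By Theorem~\ref{thm:growth} and locality, their spectra lie in a fixed compact set $I\subset\mathbb R\smallsetminus\{0\}$. Now $Y'a'-a'Y$ is a component of $\widetilde N^{-1}q^{k+i}(Da-\sigma(a)D)$, so Lemma~\ref{lem:twist} gives
$$
\|Y'a'-a'Y\|\le C/N \;.
$$
Take $f(x):=g(\widetilde Nx)\phi(x)$, where $\phi$ is a fixed bump function equal to $1$ on $I$ and supported away from $0$. The $C^2$-norm of $f$ is at most $C\widetilde N^\epsilon$, and so is $\int|t\hat f(t)|\,dt$. Since $\|e^{itY'}a'-a'e^{itY}\|\le|t|\,\|Y'a'-a'Y\|$, Fourier inversion yields
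$$
\|f(Y')a'-a'f(Y)\|\le C\widetilde N^\epsilon/N\le Cq^{(\eta/2-\epsilon)|\lambda|} \;.\qedhere
$$
\end{proof}

Let $\cp:=C(\Sigma_q)\rtimes\U(1)$. It is the closed span of the elements $aP_j$, where the $P_j$ are the spectral projections of $\U(1)$, and $C(X_q)\simeq P_0\,\cp P_0$. It acts on $\HH(\E)$, with $P_j$ the projection onto $\HH_j(\E)$.

\begin{thm}\label{thm:fred}
The pair $(\HH_0(\E),\sF)$ is an even Fredholm module over $\A(X_q)$, with $1-\sF^2$ of finite rank, and it is $p$-summable for every $p>0$. The pair $(\HH(\E),\sF)$ is an even Fredholm module over $\cp$, whose class restricts to that of the former.
\end{thm}

\begin{proof}
Use Lemma~\ref{lem:comm} with $g=\sgn$ and $\epsilon=0$. The components of $[\sF,a]P_j$ decay exponentially in $|\lambda|$, whereas the number and the dimensions of the blocks grow polynomially. So this operator is in every Schatten class. Moreover $(1-\sF^2)P_j$ has finite rank.
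\end{proof}

We denote both classes by $\mc F_\E$.

\section{Spectral triples}\label{sec:triples}

Throughout this section, operators are restricted to $\HH_0(\E)$. We begin with $D$ itself, for which we use the twisted spectral triples of Connes and Moscovici \cite{CM08}.

\begin{thm}\label{thm:twisted}
For every weight datum and every coefficient, $\big(\A(X_q),\HH_0(\E),D\big)$ is an even $\sigma$-twisted spectral triple. Outside a finite-dimensional subspace,
$$
|D|\asymp q^{-(|\lambda|+k)/2} \;,
$$
and $(1+D^2)^{-p}$ is of trace class for every $p>0$. In each form degree, $\ker D$ has the dimension of the corresponding Dolbeault cohomology group of $\E$ over $X$.
\end{thm}

\begin{proof}
The automorphism $\sigma$ preserves $\A(X_q)$ and satisfies $\sigma(a^*)=\sigma^{-1}(a)^*$. Twisted commutators are bounded by Lemma~\ref{lem:twist}. The estimate is Theorem~\ref{thm:growth}, and it implies summability because $|\lambda|+k\ge\eta|\lambda|-C$. The last claim follows from Proposition~\ref{prop:coh} and Theorem~\ref{thm:kostant}.
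\end{proof}

When the weights are equal, $\A(X_q)=A_0$ and $\sigma$ is the identity on it. In general the twist can be removed by keeping the phase and changing the modulus, an idea used with a logarithm in \cite{GMR19}. Here the modulus can be taken to be the classical one. Let $\mc D$ be the operator given on the block $(\lambda,k)$ by
$$
\mc D:=\sqrt{\Box(\lambda,k)}\;\sF \;.
$$

\begin{thm}\label{thm:iso}
For every weight datum and every coefficient, $\big(\A(X_q),\HH_0(\E),\mc D\big)$ is an even regular spectral triple of metric dimension $2n=\dim_{\mathbb R}X$, with class $\mc F_\E$. The operator $\mc D$ is unitarily equivalent to the Dolbeault--Dirac operator of the orbifold $X$ with coefficients in $\E$, and equals it for $q=1$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:coh}, $\mc D$ is odd and $\mc D^2=\Box$. The classical operator has the same two properties, on blocks with the same even and odd dimensions. This gives the unitary equivalence, and Weyl's law gives the metric dimension. For $q=1$ we have $|D|=\sqrt\Box$, so that $\mc D=D$.

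The function $\Box$ is a quadratic polynomial in $(\lambda,k)$. A bounded change of the labels thus changes it by $O(|\lambda|+1)$. By Lemma~\ref{lem:cone}, it changes $\sqrt\Box$ by a bounded amount. Therefore $[|\mc D|,Y]$ is bounded and local whenever $Y$ is. For $a\in\A(X_q)$, write
$$
[\mc D,a]=|\mc D|\,[\sF,a]+[|\mc D|,a]\,\sF \;.
$$
The second term is bounded by what was just said. The components of the first are $O\big((1+|\lambda|)q^{\eta|\lambda|/2}\big)$ by Lemma~\ref{lem:comm}. So $a$ and $[\mc D,a]$ are bounded and local, and so are all their iterated commutators with $|\mc D|$. This is regularity.
\end{proof}

In \cite[\S6]{DL15} the authors also ask whether their spectral triples can be given any metric dimension. For the Dolbeault classes this is the case.

\begin{prop}
For every real $\delta\ge0$, the class $\mc F_\E$ is represented by a spectral triple $\big(\A(X_q),\HH_0(\E),g(\widetilde D)\big)$ of metric dimension $\delta$.
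\end{prop}

\begin{proof}
For $x>0$, take $g(x)=(\log(1+x))^{2n/\delta}$ if $\delta>0$, and $g(x)=x^{\eta/2}$ if $\delta=0$. Commutators are bounded by Lemma~\ref{lem:comm} with $\epsilon=\eta/2$. For large $|\lambda|$ we have $\log|\widetilde D|\asymp|\lambda|$. By Lemma~\ref{lem:cone} and Weyl's law, the part of $\HH_0(\E)$ with $|\lambda|\le R$ has dimension $\asymp R^{2n}$. The claim follows.
\end{proof}

\section{On K-theory and K-homology}\label{sec:K}

We first attach a projection to a coefficient $\E'=(W',d')$. In $K_{\mathrm{orb}}(X)$, it equals $(W'_m,d'-\kappa m)$ for every $m\in\Z$. Taking $m$ sufficiently negative, we may assume that $W'$ is the dual of a $\Ul$-submodule $W''$ of an irreducible $U$-module $V$.

Choose an orthonormal basis $\{f_i\}$ of $V$, with weights $\nu_i$, such that $\{f_a\}_{a\in I}$ spans $W''$. The coefficients $c_{ij}:=\inner{f_i,\,\cdot\,f_j}$ form a unitary matrix over $\A(G_q)$. The elements
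$$
p_{ij}:=\sum\nolimits_{a\in I}c_{ia}c_{ja}^*
$$
lie in $A_0$, because the projection onto $W''$ commutes with $\Ul$. They have degree $d_i-d_j$, where $d_i:=d'+(\mu,\nu_i)\in\Z$. So $p_{\E'}:=(P_{d_i}p_{ij}P_{d_j})$ is a projection in a matrix algebra over $\cp$.

\begin{thm}\label{thm:RR}
For any two coefficients, $\inner{\mc F_\E,[p_{\E'}]}=\chi(\E\E')$.
\end{thm}

\begin{proof}
The pairing is the index of the compression of $\sF$ to the range of $p_{\E'}$, from the even to the odd part. The map $f^a\mapsto c_{ja}^*=S(c_{aj})$, with $\{f^a\}$ the dual basis of $W'$, is $\Ul$-linear, and $\sum_af_a\otimes f^a$ is invariant. Hence the formulas
$$
\zeta_a=\sum\nolimits_jc_{ja}^*\,\xi_j \;,\qquad \xi_i=\sum\nolimits_{a\in I}c_{ia}\,\zeta_a
$$
give a unitary correspondence between the vectors $\xi$ in the range of $(p_{ij})$ and the vectors $\zeta$ in the completion of
$$
\bigoplus\nolimits_{\lambda,k}\overline{V_\lambda}\otimes\Hom_{\Ul}(W'\otimes\Lambda\otimes W_k,V_\lambda) \;.
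$$
The range of $p_{\E'}$ corresponds to the left weights $\nu$ with $(\mu,\nu)+\kappa k=d+d'$.

The compression of $\sF$ becomes $(T\zeta)_b=\sum_{i,a}c_{ib}^*\,\sF(c_{ia}\zeta_a)$. It preserves $k$. Since $\sF$ acts on the second factor of each block, $\Delta\sF=(1\otimes\sF)\Delta$. Using $\sum_ic_{ij}^*c_{il}=\delta_{jl}$ we get
$$
\Delta(T\zeta)_b=\sum_{i,j,l,a}(c_{ij}^*\otimes c_{jb}^*)(1\otimes\sF)\big((c_{il}\otimes c_{la})\Delta\zeta_a\big)=\big((1\otimes T)\Delta\zeta\big)_b \;.
$$
So $T$ also preserves $\lambda$ and the left weight.

The Fredholm operator in question is thus an orthogonal sum of maps between finite-dimensional spaces. Its index is the sum of the differences of their dimensions. These dimensions depend only on characters, and the sum is the constant term of $\sum_kt^{\kappa k-d-d'}\ind[W'\otimes W_k]$. This is $\chi(\E\E')$.
\end{proof}

For each $w\in\W^s$ fix a reduced word $w=s_{i_1}\cdots s_{i_m}$, and put
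$$
\beta_j:=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j} \;,\qquad g_w:=\gcd\big(\ell_w,(\mu,\beta_1),\ldots,(\mu,\beta_m)\big) \;.
$$
Classically, $\ell_w$ is the order of the isotropy group at the centre of the Schubert cell of $w$, and $g_w$ is its order at a generic point of the cell.

\begin{lemma}\label{lem:series}
The algebra $\cp$ has a composition series with $r=\sum_{w\in\W^s}\ell_w$ factors, each isomorphic to the compact operators $\mc K$. Exactly $\sum_{w\in\W^s}\ell_w/g_w$ of the corresponding irreducible representations are non-zero on $P_0$.
\end{lemma}

\begin{proof}
Let $\pi_i$ be the representation of $C(G_q)$ on $\ell^2(\N)$ obtained from the $i$-th quantum $\mathrm{SU}(2)$ subgroup, and let $\pi_w:=\pi_{i_1}\otimes\cdots\otimes\pi_{i_m}$. Define
$$
\hat\pi_w:C(\Sigma_q)\to C(\U(1))\otimes B(\ell^2(\N^m)) \;,\qquad \hat\pi_w(a):=\zeta^k\otimes\pi_w(a)\quad\text{for }a\in A_k \;,
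$$
where $\zeta$ is now the coordinate on the circle. Let $J_m$ be the common kernel of the $\hat\pi_w$ with $w\in\W^s$ of length $m$, and $J_{-1}:=C(\Sigma_q)$. By \cite[Thm.~3.1]{NT12}, the $J_m$ decrease to $J_n=0$, and the $\hat\pi_w$ identify $J_{m-1}/J_m$ with the sum of the algebras $C(\U(1))\otimes\mc K(\ell^2(\N^m))$. (That paper uses the parameter $q$. The two Hopf $*$-algebras are isomorphic by a map which preserves $\Ul$ and reverses the weights.)

Let $b$ be a matrix coefficient with left weight $\nu$ and right weight $\nu'$. Then $\pi_i(b)=0$ unless $\nu-\nu'\in\Z\alpha_i$. In that case $\pi_i(b)$ shifts the basis of $\ell^2(\N)$ by $\varepsilon(\nu+\nu',\alpha_i^\vee)/2$, for a fixed sign $\varepsilon$, as one checks on the four generators of quantum $\mathrm{SU}(2)$. So, if the $l$-th basis vector is given the weight $\varepsilon l\alpha_i$, the operator $\pi_i(b)$ has weight $\nu-s_i\nu'$. Give the basis vector $e_{\vec l}$ of $\ell^2(\N^m)$ the weight $\varepsilon\sum_jl_j\beta_j$. By telescoping, $\pi_w(b)$ then has weight $\nu-w\nu'$.

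Let $Z$ be the diagonal operator with eigenvalues $\varepsilon\sum_jl_j(\mu,\beta_j)$. For homogeneous $a\in A_k$ we obtain
$$
[Z,\pi_w(a)]=(\deg a-k\ell_w)\,\pi_w(a) \;.
$$
Thus the ideals $J_m$ are invariant, and $t\in\U(1)$ acts on the summand of $w$ by $\zeta\mapsto t^{\ell_w}\zeta$ tensored with $\mathrm{Ad}\,t^Z$. The crossed product of this summand is a sum of $\ell_w$ copies of $\mc K$. Its irreducible representations are labelled by $j\in\Z/\ell_w$, and act on $L^2(\U(1))\otimes\ell^2(\N^m)$ with $\zeta^k\otimes e_{\vec l}$ in degree
$$
j+k\ell_w+\varepsilon\sum\nolimits_il_i(\mu,\beta_i) \;.
$$
A submonoid of $\Z/\ell_w$ is a subgroup. So degree $0$ occurs exactly when $j$ lies in the subgroup generated by the $(\mu,\beta_i)$, which has $\ell_w/g_w$ elements.
\end{proof}

\begin{thm}\label{thm:K}
For every weight datum the following hold.
\begin{enumerate}
\item[i)] The maps $\E\mapsto[p_\E]$ and $\E\mapsto\mc F_\E$ induce isomorphisms
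$$
K_0(\cp)\xleftarrow{\ \sim\ }K_{\mathrm{orb}}(X)\xrightarrow{\ \sim\ }K^0(\cp) \;,
$$
under which the index pairing becomes the form $\chi(ab)$.
\item[ii)] The group $K_0(C(X_q))$ embeds in $K_{\mathrm{orb}}(X)$ as a direct summand of rank $\sum_{w\in\W^s}\ell_w/g_w$, and $K_1(C(X_q))=0$.
\item[iii)] The Dolbeault classes $\mc F_\E$ generate the K-homology of $C(X_q)$.
\item[iv)] The embedding in \textup{ii)} is onto if and only if the first weight is $1$. In that case $C(X_q)$ is Morita equivalent to $\cp$, and \textup{i)} holds with $C(X_q)$ in place of $\cp$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:series}, $K_1(\cp)=0$ and $K_0(\cp)\simeq\Z^r$. By the universal coefficient theorem, $K^0(\cp)=\Hom(K_0(\cp),\Z)$. By Lemma~\ref{lem:euler}, there are integer combinations of coefficients $a_1,\ldots,a_r$ and $b_1,\ldots,b_r$ which give dual bases of $K_{\mathrm{orb}}(X)$. Theorem~\ref{thm:RR} gives $\inner{\mc F_{b_j},[p_{a_i}]}=\delta_{ij}$, so the $[p_{a_i}]$ and the $\mc F_{b_j}$ are dual bases too. A class in either group is then determined by its pairings. By Theorem~\ref{thm:RR} again, the two maps are well defined on $K_{\mathrm{orb}}(X)$, and i) follows.

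The corner $C(X_q)=P_0\,\cp P_0$ is full in the ideal $\mathfrak I$ generated by $P_0$. Both $\mathfrak I$ and $\cp/\mathfrak I$ have composition series with factors $\mc K$, and the number of factors of $\mathfrak I$ is $\sum_w\ell_w/g_w$ by Lemma~\ref{lem:series}. So their $K_1$ groups vanish, and
$$
0\to K_0(\mathfrak I)\to K_0(\cp)\to K_0(\cp/\mathfrak I)\to0
$$
is an exact sequence of free groups. This proves ii). Dually, the odd K-homology of $C(X_q)$ vanishes and $K^0(\cp)\to K^0(C(X_q))$ is onto, which proves iii).

Finally, $\varpi-w\varpi$ is an integer combination of the $\beta_j$. Hence every $g_w$ divides $\ell_e$, while $g_e=\ell_e$. So all the $g_w$ are $1$, that is $\mathfrak I=\cp$, if and only if $\ell_e=1$.
\end{proof}

\begin{rem}
Part i) is a Poincar\'e duality isomorphism, implemented by the Dolbeault operators, in the spirit of the theory of transversally elliptic operators \cite{At74}. By iv), for $\ell_e=1$ the algebra $C(X_q)$ itself has this duality, however singular $X$ is. For projective spaces, freeness of the circle action when $\ell_0=1$ was found in \cite{BF15}.
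\end{rem}

\section{Examples}\label{sec:ex}

\begin{ex}
Let $X_q=\WP_q(\ell_0,\ell_1)$ and $\E=\A(d)$. Write $\lambda=(a+b)\varpi$ and $k=a-b$. The non-zero eigenvalues of $D$ and of $\mc D$ are, respectively,
$$
\pm\,q^{(b-a)/2}\sqrt{[a+1]_q[b]_q} \qquad\text{and}\qquad \pm\sqrt{(a+1)b} \;,
$$
for $a\ge0$ and $b\ge1$. The pair $(a,b)$ occurs once for each integer $0\le i\le a+b$ with $\ell_0(a-i)+\ell_1(i-b)=d$. For $d=0$ and $\ell_0\le\ell_1$, this forces $\ell_0/\ell_1\le a/b\le\ell_1/\ell_0$, which is the cone of Lemma~\ref{lem:cone}.
\end{ex}

\begin{ex}
Let $X_q=\WP_q(\mv\ell)$, so that $r=\ell_0+\ldots+\ell_n$. If $h(j)$ is the number of monomials of weighted degree $j$ in $n+1$ variables, then $\chi(\A(j))=h(j)+(-1)^nh(-j-r)$ \cite{Do82}. The matrix $\chi(\A(i-j))$, $0\le i,j<r$, is unitriangular. Hence the classes $\mc F_{\A(d)}$ with $0\le d<r$ already generate the K-homology.

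For the cell of dimension $m$, one finds $g_w=\gcd(\ell_0,\ldots,\ell_m)$. For the weights considered in \cite{DL15}, the rank in Theorem~\ref{thm:K}\,ii) is then the number $1+\sum_{k=1}^np_0\cdots p_{k-1}$ which appears there as a lower bound.

The spectral projections $P_m(\vec\alpha)\in C(\WP_q(\mv\ell))$ of \cite[\S9]{DL15} make sense for all weights. We claim that
$$
\inner{\mc F_{\A(d)},[P_m(\vec\alpha)]}=\chi\Big(\WP(\ell_m,\ldots,\ell_n),\ \A\big(d-\textstyle\sum_{i=1}^m\alpha_i\ell_{i-1}\big)\Big) \;.
$$
To see this, put $Q_0:=1$ and $Q_m:=P_m(\vec0)$, and use the representations of \cite[\S4 and \S9]{DL15}. For $m<n$, the element $z_mQ_m$ is bounded below on the range of $Q_m$. Its polar part has degree $\ell_m$, source $Q_m$ and range $Q_m-Q_{m+1}$. Thus in $K_0(\cp)$
$$
[Q_{m+1}P_j]=[Q_mP_j]-[Q_mP_{j-\ell_m}] \;.
$$
The Euler characteristics of $\A(d+j)$ on the spaces $\WP(\ell_m,\ldots,\ell_n)$ obey the same recursion, and for $m=0$ they are the indices of $\sF$ on $\HH_j(\A(d))$. Lastly, $z_0^{\alpha_1}\cdots z_{m-1}^{\alpha_m}Q_m$ is a multiple of a partial isometry from $Q_m$ to $P_m(\vec\alpha)$, of degree $\sum_i\alpha_i\ell_{i-1}$. This proves the claim.

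So these projections correspond to line bundles on weighted linear subspaces. For $m=n$ the pairing is $1$ if $d\equiv\sum_i\alpha_i\ell_{i-1}\pmod{\ell_n}$, and $0$ otherwise. The minimal projections thus see the characters of the isotropy group at the point $[0:\ldots:0:1]$, which the K-theory of the underlying classical space does not separate.
\end{ex}

\begin{ex}
Take the Grassmannian of planes in $\C^5$, and give the Pl\"ucker coordinate $z_{ij}$ the weight $w_i+w_j$, with $(w_1,\ldots,w_5)=(\frac12,\frac12,\frac32,\frac32,\frac32)$. This is a singular six-fold in $\WP(1,2^6,3^3)$, whose underlying space has $K^0$ of rank $10$. The first weight is $1$. So the quantum space carries regular spectral triples of metric dimension $12$, its $K_0$ group is $\Z^{22}$, and the Dolbeault operators identify this group with its K-homology.
\end{ex}

\end{document}
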